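\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\Po{\mathcal{P}}
\def\Qo{\mathcal{Q}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\FP{\mathrm{FP}}
\def\FE{\mathrm{FE}}
\def\NP{\mathrm{NP}}

\begin{document}

\title[Monochromatic products and exponentiations]
{Monochromatic products and exponentiations:
\\
the infinite patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite coloring of the natural numbers admits an infinite
sequence whose finite products and finite exponentiations all have the same
color. This answers a question of Di Nasso and Ragosta. The proof uses an
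idempotent ultrafilter on the semigroup of maps $t\mapsto xt^g$, and it also
gives mixed patterns such as $a_1a_3^{a_2}$ and towers with indexes out of
order such as $a_3^{a_1^{a_2}}$. We then characterize the products of powers
that can be added to Hindman's Theorem. In particular, the most general of
Sahasrabudhe's finite patterns has no infinite version.
\end{abstract}

\maketitle

\section*{Introduction}

A recurring problem in arithmetic Ramsey theory is to decide whether a
monochromatic pattern that exists with arbitrarily many generators also exists
with infinitely many. For products this is the content of \emph{Hindman's
Theorem} \cite{hi}: every finite coloring of $\N=\{1,2,\ldots\}$ admits an
increasing sequence $(a_n)$ whose set $\FP(a_n)$ of finite products of distinct
terms is monochromatic. For sums and products together the infinite statement is
false, even for pairs \cite{hi2}.

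The analogue of $\FP(a_n)$ for exponentiation is the set $\FE(a_n)=\bigcup_nE_n$
of \emph{finite exponentiations}, where
$$E_1=\{a_1\},\qquad
E_n=\{a_n^{\,e_1\cdots e_{n-1}}\mid e_t\in E_t\cup\{1\}\text{ for }t<n\}.$$
J. Sahasrabudhe \cite[Theorem 3]{sa} found arbitrarily long \emph{finite}
sequences for which $\FP(a_n)\cup\FE(a_n)$ is monochromatic.\footnote
{~Indexes are listed in the opposite order in \cite{sa}.}
The infinite pattern $\{a_n,\,a_{n+1}^{\,a_n}\mid n\in\N\}$ was obtained by
M. Di Nasso and M. Ragosta in \cite{dr1}. In \cite{dr2} the same authors reached
the whole of $\FE(a_n)$ for an infinite sequence, and asked whether
multiplicative patterns can be placed in the same color, so as to extend
Sahasrabudhe's results in full. S. Goswami and S.K. Patra \cite{gp} obtained
products and towers in one color, but from two different sequences. It is also
known that the products $a_ia_j$ are incompatible with the powers
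$a_i^{\,a_j}$, $i<j$, in which the later term is the exponent \cite{rw}.

The purpose of this paper is to settle the question of \cite{dr2}. The first
half of the answer is positive (see Corollary \ref{cor-fpfe}).

\begin{itemize}
\item
\emph{Theorem.}
Every finite coloring of $\N$ admits an infinite increasing sequence $(a_n)$
such that $\FP(a_n)\cup\FE(a_n)$ is monochromatic.
\end{itemize}

In fact, the same color can be made to contain all \emph{nested products}
\begin{equation}\label{nested}
\prod_{n\in F}a_n^{\,e_n},\qquad
e_n=\prod_{t<n,\ t\notin F}\varphi_t(a_t),
\end{equation}
where $F$ is finite and nonempty, and each $\varphi_t$ is a power $x^\lambda$
or a function $c_1^{x}c_2^{x^2}\cdots c_d^{x^d}$, with parameters bounded in
terms of $a_1,\ldots,a_{t-1}$ (see Corollary \ref{cor-main}). The main theorem
of \cite{dr2} on exponentiation in $\N$ is the case where $F$ is a singleton and
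all $\varphi_t$ are powers.

The second half of the answer is negative. In \eqref{nested}, the factor
$\varphi_t(a_t)$ is the same in all the later exponents $e_n$, whereas in the
most general finite pattern of \cite[Theorem 4]{sa} it may vary with $n$. We
show that for infinite sequences no such freedom is left: the nested products
are the only products of powers that can be added to Hindman's Theorem, in the
sense made precise in Theorem \ref{thm-class}.

The paper has two sections. In Section 1 we derive the monochromatic patterns
from an ultrafilter on $\N\times\N$ with a property $(\star)$, and then we
construct such an ultrafilter. In Section 2 we prove the characterization, by
means of explicit colorings.

\smallskip
Apart from standard facts about ultrafilters, we need one result of Ramsey
theory, due to V. Bergelson and A. Leibman \cite{bl}. It is used only for the
functions $c_1^{x}\cdots c_d^{x^d}$, so the theorem displayed above does not
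depend on it.

\smallskip
\noindent
\emph{Polynomial van der Waerden Theorem} (1996).
Let $P_1,\ldots,P_s$ be $m$-tuples of polynomials in one variable, with
nonnegative integer coefficients and no constant term. For every finite coloring
of $\N^m$ there are $v\in\N^m$ and $x\in\N$ such that
$v+P_1(x),\ldots,v+P_s(x)$ have the same color.

\medskip
\section{Infinite patterns of products and exponentiations}

We say that a property holds for \emph{$\U$-almost all} $s$ if the set where it
holds belongs to the ultrafilter $\U$, and we write $f_*(\U)$ for the image of
$\U$ under $f$. The operation of a semigroup $(S,*)$ extends to the compact
space $\beta S$ of ultrafilters on $S$ by letting
$$A\in\U*\W\ \Leftrightarrow\ \{s\mid\{t\mid s*t\in A\}\in\W\}\in\U.$$
We use the following facts, for which see \cite[Chapters 1--4]{hs}.

\begin{itemize}
\item[(F1)]
The extended operation is associative, and $\U\mapsto\U*\W$ is continuous.
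The maps $f_*$ are continuous, and $f_*$ is a homomorphism when $f$ is.
\item[(F2)]
Every nonempty closed subsemigroup of $\beta S$ contains an idempotent.
\item[(F3)]
$(\beta\N,\cdot)$ contains a \emph{minimal idempotent} $\V$. The only idempotent
$\W$ with $\W\cdot\V=\V\cdot\W=\W$ is $\V$ itself. Moreover, for every $A\in\V$
there is a finite $D\subset\N$ such that for every $n$ one has $A/dn\in\V$ for
some $d\in D$. Here $A/k=\{h\in\N\mid kh\in A\}$.
\end{itemize}

Composition of the maps $t\mapsto xt^g$ turns $\N\times\N$ into a semigroup,
with operation
$$(x,g)\circ(y,h)=(xy^g,gh).$$
We identify $g\in\N$ with $(1,g)$, so that $(\N,\cdot)$ is a subsemigroup.

Consider the following two families of functions $\N\to\N$, both of which
contain the constant $1$:
$$\Po=\{x\mapsto x^\lambda\mid\lambda=0,1,2,\ldots\},\qquad
\Qo=\{x\mapsto c_1^{x}c_2^{x^2}\cdots c_d^{x^d}\mid d,c_1,\ldots,c_d\in\N\}.$$
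For $\varphi\in\Po\cup\Qo$, define $\widehat\varphi:\N\times\N\to\N$ by
$\widehat\varphi(x,g)=g\,\varphi(x)$.

A \emph{rule} $\Phi$ assigns to every finite, possibly empty, sequence of
natural numbers a finite subset of $\Po\cup\Qo$ that contains the constant $1$.
We denote by $\NP_\Phi(a_n)$ the set of all numbers \eqref{nested} where $F$ is
finite and nonempty and $\varphi_t\in\Phi(a_1,\ldots,a_{t-1})$ for every $t$.
Throughout this section, $X$ is a nonempty subset of $\N\setminus\{1\}$ that is
closed under products.

\begin{theorem}\label{thm-star}
Let $\F$ be $\Po$ or $\Po\cup\Qo$, and let $\U$ be an ultrafilter on
$\N\times\N$ that contains $X\times\N$ and has the following property:
\begin{itemize}
\item[($\star$)]
$\U\circ\U=\U$, and $\widehat\varphi_*(\U)\circ\U=\U$ for every $\varphi\in\F$.
\end{itemize}
If $A\times\N\in\U$ and the rule $\Phi$ takes its functions from $\F$, then
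there is an increasing sequence $(a_n)$ in $X$ with $\NP_\Phi(a_n)\subseteq A$.
\end{theorem}

\begin{proof}
Let $B=A\times\N$, and call $\sigma\in\N\times\N$ \emph{good} if the set
$B_\sigma=\{\tau\mid\sigma\circ\tau\in B\}$ belongs to $\U$. The identity
$(1,1)$ is good. Let $\sigma$ be good and $\varphi\in\F$. By $(\star)$, the set
$B_\sigma$ belongs to $\U$, to $\U\circ\U$ and to
$\widehat\varphi_*(\U)\circ\U$. This means that, for $\U$-almost all $\tau$,
\begin{equation}\label{good}
\sigma\circ\tau\in B,\qquad\sigma\circ\tau\text{ is good},\qquad
\sigma\circ\widehat\varphi(\tau)\text{ is good}.
\end{equation}
Also, if $\U$ contains $\{(x,g)\mid x\ge m\}$, then $\U=\U\circ\U$ contains
$\{(x,g)\mid x\ge m^2\}$. Starting from $m=2$, we see that $\U$ contains all of
these sets.

We inductively choose pairs $\tau_n=(x_n,g_n)\in X\times\N$ and finite sets
$S_n$ of good elements, starting with $S_0=\{(1,1)\}$, and we put
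$$h_n=g_1\cdots g_{n-1},\qquad a_n=x_n^{\,h_n}\in X.$$
At step $n$, the numbers $h_n$ and $a_1,\ldots,a_{n-1}$ are already known. For
each $\varphi\in\Phi(a_1,\ldots,a_{n-1})$, the function
$x\mapsto\varphi(x^{h_n})$ belongs to $\F$. Apply \eqref{good} to these finitely
many functions and to all $\sigma\in S_{n-1}$. We obtain $\tau_n$, with $x_n$
larger than all the previous $a_t$, such that $\sigma\circ\tau_n\in B$ for every
$\sigma\in S_{n-1}$, and such that all elements of
$$S_n=\{\sigma\circ\tau_n,\ \sigma\circ(1,g_n\varphi(a_n))\mid
\sigma\in S_{n-1},\ \varphi\in\Phi(a_1,\ldots,a_{n-1})\}$$
are good. The sequence $(a_n)$ is increasing.

Now take $F$ and $(\varphi_t)$ as in \eqref{nested}, and let $r=\max F$. For
$t\le r$ put $\sigma_t=\tau_t$ if $t\in F$, and
$\sigma_t=(1,g_t\varphi_t(a_t))$ otherwise. Then
$\sigma_1\circ\cdots\circ\sigma_{r-1}\in S_{r-1}$, and so
$\sigma_1\circ\cdots\circ\sigma_r\in B$. The first coordinate of a product
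$(y_1,k_1)\circ\cdots\circ(y_r,k_r)$ is $\prod_ny_n^{\,k_1\cdots k_{n-1}}$.
In our case it equals
$\prod_{n\in F}x_n^{\,h_ne_n}=\prod_{n\in F}a_n^{\,e_n}$, which therefore
belongs to $A$.
\end{proof}

\begin{corollary}\label{cor-main}
For every finite coloring of $\N$ and every rule $\Phi$, there is an increasing
sequence $(a_n)$ in $\N\setminus\{1\}$ such that $\NP_\Phi(a_n)$ is
monochromatic. If $\Phi$ takes its functions from $\Po$, then the sequence can
be found in any prescribed $X$.
\end{corollary}

\begin{proof}
Take the ultrafilter $\U$ given by Theorem \ref{thm-exist} below, and let $A$ be
the color such that $A\times\N\in\U$.
\end{proof}

\begin{corollary}\label{cor-fpfe}
For every finite coloring of $\N$ there is an increasing sequence $(a_n)$ such
that a single color contains $\FP(a_n)$, $\FE(a_n)$, and all towers
$$a_{n_1}^{\,a_{n_2}^{\,\cdot^{\cdot^{\cdot^{a_{n_k}}}}}}$$
with distinct indexes, in which $n_1$ is the largest index and the second
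largest is $n_2$ or $n_3$.
\end{corollary}

\begin{proof}
Taking all $\varphi_t=1$ in \eqref{nested} gives $\FP(a_n)$. The remaining
patterns are obtained when $F$ is a singleton. Indeed, $E_t$ consists of powers
$a_t^\lambda$, where $\lambda$ ranges over a finite set determined by
$a_1,\ldots,a_{t-1}$. If $t$ is the second largest index of one of the towers,
then the exponent of $a_{n_1}$ is $a_t^\lambda$ or $c^{\,a_t^\lambda}$, where
again $c$ and $\lambda\ge1$ range over a finite set determined by
$a_1,\ldots,a_{t-1}$. Put all the corresponding functions $x^\lambda$ and
$c^{\,x^\lambda}$ in $\Phi(a_1,\ldots,a_{t-1})$.
\end{proof}

The next statement is phrased in terms of the function $2^nm$, which is the
basic tool of \cite{sa} and \cite{dr1}.

\begin{corollary}
For every finite coloring of $\N$ there is an increasing sequence $(b_n)$ such
that all its finite sums, and all numbers $2^{b_n}b_m$ with $n<m$, have the same
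color.
\end{corollary}

\begin{proof}
Give $2^b$ the color of $b$, apply Corollary \ref{cor-main} with
$X=\{2^b\mid b\in\N\}$ and the constant rule $\{1,x\}$, and write $a_n=2^{b_n}$.
\end{proof}

We turn to the existence of the ultrafilters. Fix a minimal idempotent $\V$ of
$(\beta\N,\cdot)$. Let $\F$ be one of the families $\{1\}$, $\Po$, $\Qo$,
$\Po\cup\Qo$, and consider the closed set
$$K(\F)=\{\U\in\beta(\N\times\N)\mid X\times\N\in\U\text{ and }
\widehat\varphi_*(\U)=\V\text{ for all }\varphi\in\F\}.$$
Besides $\circ$, we use the coordinatewise product $(x,g)\odot(y,h)=(xy,gh)$.

\begin{proposition}\label{prop-K}
\

\begin{enumerate}
\item
Let $*$ be $\circ$ or $\odot$. If $K(\F)$ is nonempty, then it contains an
ultrafilter $\U$ with $\U*\U=\U*\V=\V*\U=\U$.
\item
If $K(\F)$ is nonempty, then so is $K(\F\cup\Po)$.
\item
$K(\{1\})$ is nonempty. If $X=\N\setminus\{1\}$, then $K(\Qo)$ is nonempty.
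\end{enumerate}
\end{proposition}

\begin{proof}
(1). Write $K=K(\F)$. For $\varphi\in\F$, let $\varphi'=\varphi$ if
$\varphi\in\Po$, and $\varphi'=1$ otherwise. Then $\varphi'\in\F$ and
$\varphi'(1)=1$. For all $x,k\in\N$ there is $\psi\in\F$ such that
$\varphi(xy^k)=\varphi'(x)\psi(y)$ for all $y$. Indeed, if
$\varphi(x)=x^\lambda$ we take $\psi(y)=y^{k\lambda}$, and if
$\varphi(x)=\prod_jc_j^{x^j}$ we take $\psi(y)=\prod_j(c_j^{x^j})^{y^{kj}}$.
So, for every $\sigma\in\N\times\N$ there is $\psi\in\F$ such that
$$\widehat\varphi(\sigma*\tau)=\widehat{\varphi'}(\sigma)\,\widehat\psi(\tau)
\quad\text{for all }\tau.$$
If $\U\in K$, then $\widehat\psi_*(\U)=\V$ whichever $\psi$ occurs. Hence, for
every ultrafilter $\W$ on $\N\times\N$,
$$\widehat\varphi_*(\W*\U)=\widehat{\varphi'}_*(\W)\cdot\V.$$
When $\W\in K$ or $\W=\V$, the right-hand side is $\V\cdot\V=\V$, and
$X\times\N\in\W*\U$. Thus $K*K\subseteq K$ and $\V*K\subseteq K$. Since
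$\widehat\varphi(\sigma*(1,h))=\widehat\varphi(\sigma)h$, we also have
$K*\V\subseteq K$.

It follows that $K*\V$ is a nonempty closed subsemigroup, and so it contains an
idempotent $\W$. Clearly $\W*\V=\W$. Then $\U=\V*\W$ belongs to $K$, it
satisfies $\V*\U=\U*\V=\U$, and $\U*\U=\V*(\W*\V)*\W=\U$.

\smallskip
(2). Take $\U$ as in (1) for the operation $\odot$. If $\varphi\in\Po$, then
$\widehat\varphi$ is a homomorphism $(\N\times\N,\odot)\to(\N,\cdot)$ that fixes
every $g\in\N$. Therefore $\W=\widehat\varphi_*(\U)$ is an idempotent with
$\W\cdot\V=\V\cdot\W=\W$, and $\W=\V$ by (F3). So $\U\in K(\F\cup\Po)$.

\smallskip
(3). For $x\in X$, the image of $\V$ under $g\mapsto(x,g)$ belongs to
$K(\{1\})$.

For the second claim it suffices, by the finite intersection property, to show
the following: given $A\in\V$ and $\varphi_1,\ldots,\varphi_s\in\Qo$, there are
$x\ge2$ and $g$ with $g\varphi_i(x)\in A$ for all $i$. Take $D$ as in (F3), and
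color each $n\in\N$ by some $d\in D$ with $A/dn\in\V$. There are primes
$p_1,\ldots,p_m$ such that $\varphi_i(x)=\prod_jp_j^{P_{ij}(x)}$, where the
polynomials $P_{ij}$ have nonnegative integer coefficients and no constant term.
Color $v\in\N^m$ like $\prod_jp_j^{v_j}$, and apply the Polynomial van der
Waerden Theorem to the polynomials $P_{ij}(2x)$. We obtain $n$ and $x\ge2$ such
that all numbers $n\varphi_i(x)$ have the same color $d$. Pick $h$ in the set
$\bigcap_iA/(dn\varphi_i(x))\in\V$, and let $g=hdn$.
\end{proof}

\begin{remark}
The argument for (2) is the one in the ultrafilter proof of the Hales--Jewett
Theorem; see V. Bergelson, A. Blass and N. Hindman \cite{bbh}. The semigroup
$(\N\times\N,\circ)$ is a multiplicative analogue of the affine semigroup, which
V. Bergelson and J. Moreira \cite{bm} used for sums and products. The Polynomial
van der Waerden Theorem was applied to other exponential patterns in \cite{gp}.
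The point here is that the maps $\widehat\varphi$ are in general not
homomorphisms for $\circ$, and yet the conditions $\widehat\varphi_*(\U)=\V$,
taken all together, define a subsemigroup.
\end{remark}

\begin{theorem}\label{thm-exist}
There is an ultrafilter that contains $X\times\N$ and has property $(\star)$ for
$\F=\Po$. If $X=\N\setminus\{1\}$, the same holds for $\F=\Po\cup\Qo$.
\end{theorem}

\begin{proof}
In both cases $K(\F)$ is nonempty, by parts (3) and (2) of Proposition
\ref{prop-K}. By part (1), it contains $\U$ with $\U\circ\U=\V\circ\U=\U$.
Since $\widehat\varphi_*(\U)=\V$ for every $\varphi\in\F$, this gives $(\star)$.
\end{proof}

\medskip
\section{Which patterns can be added to Hindman's Theorem}

The set $\FP(a_n)$ is hereditary: one may omit terms, and one may group them
into blocks. We ask the same of any pattern that is added to it.

For finite $I,I'\subset\N$, write $I<I'$ if every element of $I$ is smaller than
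every element of $I'$. Put $a_I=\prod_{n\in I}a_n$, with $a_\emptyset=1$. For a
function $m(x_1,\ldots,x_s)$, let $m[a_n]$ be the set of all values
$m(a_{I_1},\ldots,a_{I_s})$ different from $1$, where the sets $I_i$ are finite,
possibly empty, and $I_i<I_j$ whenever $i<j$. We call $m$ \emph{regular} if
every finite coloring of $\N$ admits an increasing sequence $(a_n)$ in
$\N\setminus\{1\}$ such that $\FP(a_n)\cup m[a_n]$ is monochromatic.

\begin{theorem}\label{thm-class}
Let $\emptyset\ne F\subseteq\{1,\ldots,s\}$, let $\lambda_{t,n}\ge0$ be
integers, and let
$$m(x_1,\ldots,x_s)=\prod_{n\in F}x_n^{\,\prod_{t=1}^sx_t^{\lambda_{t,n}}}.$$
Then $m$ is regular if and only if it has the following property:
\begin{itemize}
\item[($\dagger$)]
There are integers $\lambda_t\ge0$ such that, for all $n\in F$ and all $t$,
$\lambda_{t,n}=\lambda_t$ if $t<n$ and $t\notin F$, and $\lambda_{t,n}=0$
otherwise.
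\end{itemize}
Finitely many functions with property $(\dagger)$ can always be realized by the
same sequence.
\end{theorem}

For instance, $(x_2x_3)^{x_1}$ and $x_1x_3^{x_2}$ are regular, while
$x_2^{x_1}x_3$, $x_2x_3^{x_1}$ and $x_1x_2^{x_1}$ are not. We first draw two
consequences. The first one says that \cite[Theorem 4]{sa} has no infinite
version, even when all its weights are equal to $1$.

\begin{corollary}
There is a finite coloring of $\N$ such that no increasing sequence $(a_n)$ in
$\N\setminus\{1\}$ makes monochromatic the set of all numbers
$\prod_{n\in F}a_n^{\,a_{T_n}}$, where $F$ is finite and nonempty and
$T_n\subseteq\{1,\ldots,n-1\}\setminus F$.
\end{corollary}

\begin{proof}
This set includes $\FP(a_n)\cup m[a_n]$ for $m=x_2^{x_1}x_3$.
\end{proof}

The second consequence describes how far Hindman's Theorem extends to two
operations. Write $x\triangleright y=y^x$. An \emph{expression} is obtained from
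the word $x_1x_2\ldots x_s$ by inserting one of the symbols
$\cdot\,,\triangleright$ between any two consecutive variables, and then placing
brackets. Every expression has a unique form
$$G_1*_1(G_2*_2(\cdots(G_r*_rx_s)\cdots)),$$
where $r\ge0$, the $G_i$ are subexpressions, and each $*_i$ is $\cdot$ or
$\triangleright$.

\begin{corollary}
An expression is regular if and only if $\triangleright$ does not occur in $G_i$
whenever $*_i$ is the product.
\end{corollary}

\begin{proof}
By induction, the value of any expression on successive blocks is a product of
powers $a_t^{\lambda_t}$, where $\lambda_t$ ranges over a finite set determined
by $a_1,\ldots,a_{t-1}$. So, under the stated condition, every value different
from $1$ has the form \eqref{nested} for a suitable rule. Here $F$ is the union
of the blocks assigned to $x_s$ and to the variables of those $G_i$ for which
$*_i$ is the product. Corollary \ref{cor-main} then applies.

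Conversely, suppose that $*_i$ is the product and that $\triangleright$ occurs
in $G_i$. Then $G_i$ is a product of one or more subexpressions, one of which has
the form $G'\triangleright G''$. Let $x$ and $y$ be the last variables of $G'$
and $G''$. Setting all variables other than $x,y,x_s$ equal to $1$ reduces the
expression to $y^xx_s$, which is not regular.
\end{proof}

The main task in the proof of Theorem \ref{thm-class} is to exclude
$x_2^{x_1^\lambda}x_3^{x_1^\mu}$ for $\lambda\ne\mu$. After counting prime
factors, this becomes a statement about sums $ku+lw$. The difficulty is that the
coefficients $k,l$ come from the sequence, so they are chosen \emph{after} the
coloring. We first treat coefficients bounded by $J$, with a number of colors
that does not depend on $J$.

Below, $\log$ is the natural logarithm, $\|\cdot\|$ is the distance to the
nearest integer, and $v_p$ is the $p$-adic valuation. For an ultrafilter $\W$,
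``for almost all $(z,z')$'' means ``for $\W$-almost all $z$, for $\W$-almost all
$z'$.'' We use two standard facts about $(\beta\N,+)$ from
\cite[Chapters 5 and 6]{hs}. Every idempotent contains all the sets $k\N$. For
every sequence $(b_n)$, some idempotent contains the set of finite sums of each
tail of $(b_n)$.

\begin{proposition}\label{prop-J}
For every $J\in\N$ there is a coloring $\chi_J$ of $\N$ with $25$ colors that
has the following property. Let $\W$ be an idempotent of $(\beta\N,+)$, let
$u\in\N$, and let $m_0,m_1,m_2,m_3\in\{1,\ldots,J\}$ satisfy
$$m_0m_3=m_1m_2,\qquad m_0\notin\{m_1,m_2,m_3\}.$$
Then, for almost all $(z,z')$, the four numbers $u+m_0z+m_iz'$, $i=0,1,2,3$, do
not all have the same color.
\end{proposition}

\begin{proof}
\emph{Step 1: two substitutes for the logarithm.}
By Dirichlet's approximation theorem, there is an integer $N\ge2J$ such that
$\|N\log p\|<1/(100J)$ for all primes $p\le J$. Let $j_p$ be the integer nearest
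to $N\log p$, and put
$$\alpha(y)=\sum_{p\le J}j_pv_p(y).$$
Then $\alpha(yy')=\alpha(y)+\alpha(y')$, and $|\alpha(m)-N\log m|<1/100$ for
$m\le J$. Since $N\log\frac{m+1}{m}\ge2$ for $m<J$, we have
$0=\alpha(1)<\cdots<\alpha(J)$. Fix a prime $q>\max\{\alpha(J),4\}$.

Choose $M\in\N$ with $N2^{1-M}<1/100$. Let $\tilde y$ be obtained from $y$ by
keeping its $M$ leading binary digits and replacing the others with zeros. Then
$0\le N\log y-N\log\tilde y<1/100$. For a parameter $\theta\in\{0,1/2\}$, put
$$\omega(y)=\lfloor N\log\tilde y+\theta\rfloor.$$
If $m\le J$, then $N\log\widetilde{mz}$ differs from $N\log z+\alpha(m)$ by less
than $1/50$. Therefore
\begin{equation}\label{omega}
\|N\log z+\theta\|\ge\tfrac14\quad\Rightarrow\quad
\omega(mz)=\omega(z)+\alpha(m)\ \text{ for all }m\le J.
\end{equation}

\smallskip
\emph{Step 2: a family of matrices.}
Consider the vector space over $\mathbb{F}_q$ with basis
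$\{o,f\}\cup\{e_\gamma\mid\gamma\in\mathbb{F}_q\}$. For
$\gamma\in\mathbb{F}_q$, let $C(\gamma)$ be the linear map given by
$$o\mapsto o,\qquad f\mapsto e_\gamma,\qquad e_\gamma\mapsto f,\qquad
e_\delta\mapsto f+(\gamma-\delta)e_\delta+o\quad(\delta\ne\gamma).$$
It is onto, and hence invertible. As $C(\delta)^{-1}f=e_\delta$, we have
\begin{equation}\label{step}
C(\delta+d)\,C(\delta)^{-1}f=f+d\,e_\delta+o\qquad\text{for }d\ne0.
\end{equation}

\smallskip
\emph{Step 3: the coloring.}
If $y=2^{n_1}+\cdots+2^{n_r}$ with $n_1<\cdots<n_r$, let
$y_l=2^{n_1}+\cdots+2^{n_l}$, and put
$$\rho(y)=C(\gamma_1)\cdots C(\gamma_{r-1}),\qquad
\gamma_l=\alpha(y-y_l)-\omega(y_l)\bmod q.$$
The empty product is the identity. We claim that, if $y'$ is divisible by
$(2\cdot J!)^{y+M}$, then
\begin{equation}\label{hom}
\omega(y+y')=\omega(y'),\qquad
\rho(y+y')=\rho(y)\,C\bigl(\alpha(y')-\omega(y)\bigr)\,\rho(y').
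\end{equation}
Indeed, the nonzero digits of $y'$ lie more than $M$ places above those of $y$,
so $\omega(y+y'_l)=\omega(y'_l)$ for every $l$. Moreover, if $y_l<y$, then
$v_p(y-y_l)<v_p(y')$ for all $p\le J$, and so $\alpha(y-y_l+y')=\alpha(y-y_l)$.

Let $L(y)\in\mathbb{F}_q$ be the coefficient of $o$ in $\rho(y)f$. Let
$\kappa:\mathbb{F}_q\to\mathbb{R}/\mathbb{Z}$ be the additive homomorphism with
$\kappa(1)=\frac{q+1}{2q}$; note that $\|\kappa(1)\|\ge2/5$. For each of the two
values of $\theta$, the color $\chi_J(y)$ records which of the five arcs
$[\frac i5,\frac{i+1}5)$ contains $\kappa(L(y))$.

\smallskip
\emph{Step 4: verification.}
For every $z$, one of the two values of $\theta$ satisfies the hypothesis of
\eqref{omega}. Fix a value that does so for $\W$-almost all $z$. Take a set
$Y\in\W$ of such $z$ on which the residues of $\alpha(z)$ and $\omega(z)$ modulo
$q$ are constant, and on which $\rho(mz)$ has a constant value $\rho_m$ for each
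$m\le J$. Let $\delta\in\mathbb{F}_q$ be the value of $\alpha(z)-\omega(z)$ on
$Y$. For $z,z'\in Y$ and $m,m'\le J$, by \eqref{omega} we have
$$\alpha(m'z')-\omega(mz)=\delta+\alpha(m')-\alpha(m)
\quad\text{in }\mathbb{F}_q.$$
For almost all $(z,z')$, the numbers $z,z',z+z'$ belong to $Y$, and
\eqref{hom} applies to $mz$ and $mz'$. This gives
$\rho_m=\rho_mC(\delta)\rho_m$, that is, $\rho_m=C(\delta)^{-1}$.

Let $d_i=\alpha(m_i)-\alpha(m_0)\in\mathbb{F}_q$. Then $d_0=0$, the elements
$d_1,d_2,d_3$ are nonzero, and $d_3=d_1+d_2$. Put $y=u+m_0z$. For almost all
$(z,z')$, by \eqref{hom} we have $\omega(y)=\omega(m_0z)$ and
$$\rho(y+m_iz')=\rho(y)\,C(\delta+d_i)\,C(\delta)^{-1}.$$
Write $L_i=L(y+m_iz')$, and let $c$ be the coefficient of $o$ in
$\rho(y)e_\delta$. Since $\rho(y)o=o$, formula \eqref{step} gives
$L_i=L_0+d_ic+1$ for $i=1,2,3$. Hence
$$L_0-L_1-L_2+L_3=-1.$$
If the four points $\kappa(L_i)$ were in the same arc, it would follow that
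$\|\kappa(1)\|<2/5$, a contradiction.
\end{proof}

To remove the bound on the coefficients, we let each number determine its own
$J$. We also divide out its small prime factors, so that only the ratio $l/k$
matters in $ku+lw$.

\begin{proposition}\label{prop-all}
There is a coloring $\chi$ of $\N$ with $625$ colors that has the following
property. Let $(b_n)$ be a sequence in $\N$, and let $k_i,l_i\in\N$,
$i=0,1,2,3$, have ratios $r_i=l_i/k_i$ such that
$$r_0=1,\qquad r_3=r_1r_2,\qquad 1\notin\{r_1,r_2,r_3\}.$$
Then there are nonempty finite sets $I<I'$ such that the four numbers
$k_i\sum_{n\in I}b_n+l_i\sum_{n\in I'}b_n$ do not all have the same color.
\end{proposition}

\begin{proof}
For $\eta\in\{0,1/2\}$ and $J\in\N$, let
$$J_\eta(y)=2+\lfloor\log(1+v_2(y))+\eta\rfloor,\qquad
s_J(y)=\prod_{p\le J}p^{v_p(y)}.$$
The color $\chi(y)$ records $\chi_J(y/s_J(y))$ for $J=J_0(y)$ and for
$J=J_{1/2}(y)$.

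Let $\W_0$ be an additive idempotent that contains the set of finite sums of
each tail of $(b_n)$. Put $k=k_0k_1k_2k_3$ and $m_i=kr_i\in\N$. Then $m_0=k$,
$m_0m_3=m_1m_2$, and $m_0\notin\{m_1,m_2,m_3\}$. Pick a finite sum
$u=\sum_{n\in I_0}b_n$ with $v_2(u)$ so large that $J_0(u)\ge\max_im_i$ and
$$\log(1+v_2(ku))-\log(1+v_2(u))<\tfrac12.$$
Choose $\eta$ so that the fractional part of $\log(1+v_2(u))+\eta$ is less than
$1/2$, and let $J=J_\eta(u)$. Then $J_\eta(k_iu)=J$ and $k_i,m_i\le J$ for all
$i$. Let $s=s_J(u)$.

Since $sk\N\in\W_0$, the image $\W$ of $\W_0$ under division by $sk$ is an
additive idempotent. For almost all $(z,z')$ with respect to $\W$, both $z$ and
$z'$ are divisible by $(J!)^{ku}$, and there are sets $I_0<I_1<I'$ with
$skz=\sum_{n\in I_1}b_n$ and $skz'=\sum_{n\in I'}b_n$. With $I=I_0\cup I_1$, the
four numbers in the statement are
$$w_i=k_i(u+skz)+l_iskz'.$$
We have $v_p(w_i)=v_p(k_iu)$ for all $p\le J$. Therefore $J_\eta(w_i)=J$ and
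$s_J(w_i)=k_is$, so that
$$\frac{w_i}{s_J(w_i)}=\frac us+m_0z+m_iz'.$$
By Proposition \ref{prop-J}, for almost all $(z,z')$ the coloring $\chi_J$ is
not constant on these four numbers.
\end{proof}

\begin{remark}
Colorings that inspect the gaps in digit expansions are a classical tool. In
\cite{dhll} they are used to separate Milliken--Taylor systems, with a coloring
that depends on the coefficients. The matrices $C(\gamma)$ were suggested by
H. Furstenberg's example of the failure of recurrence for noncommuting
transformations \cite{fu}. The coloring in Case 1 below is the $\log^*$ coloring
of \cite{sa}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-class}]
Let finitely many functions with property $(\dagger)$ be given, and let
$\Lambda$ bound all their $\lambda_t$. For the constant rule
$\Phi=\{1,x,\ldots,x^\Lambda\}$, the set $\NP_\Phi(a_n)$ includes $\FP(a_n)$ and
all the sets $m[a_n]$. So Corollary \ref{cor-main} applies.

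If $(\dagger)$ fails, then one of the following three cases occurs. In each of
them we give a coloring, we take an arbitrary increasing sequence $(a_n)$ in
$\N\setminus\{1\}$, and we find two colors in $\FP(a_n)\cup m[a_n]$. All
variables that are not mentioned are set equal to $1$.

\smallskip
\emph{Case 1: $\lambda_{t,n}>0$ for some $n\in F$ and $t\ge n$.}
Let $T_0=1$ and $T_{k+1}=2^{T_k}$, and let $\log^*y$ be the least $k$ with
$y\le T_k$. Color $y$ by $\log^*y$ modulo $3$. Let $x_t=w$ be a large term of the
sequence, and if $t>n$ let $x_n=a_1$. The value $z$ of $m$ satisfies
$2^w\le z\le2^{2^w}$ when $w$ is large enough. Hence
$\log^*z-\log^*w\in\{1,2\}$, and $z$ and $w$ have different colors.

\smallskip
\emph{Case 2: Case 1 does not occur, and $\mu=\lambda_{t,n}>0$ for some $t<n$
with $t,n\in F$.}
For $y\ge2$ the number $\log y$ is irrational, so there is a least integer
$\nu(y)\ge1$ such that $\|\nu(y)\mu\log y\|>1/3$. Color $y$ by the arc
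$[\frac i4,\frac{i+1}4)$ that contains $\nu(y)\log\log y$ modulo $1$.

Let $u=a_1$. By the pigeonhole principle, there is a sequence of products
$w=a_I$ with $1\notin I$ such that $w\to\infty$ and $\|\log w\|\to0$. Setting
$x_t=u$ and $x_n=w$ gives the value $uw^{u^\mu}$. No multiple of $\log u$ is at
distance exactly $1/3$ from the integers, so eventually
$\nu(uw^{u^\mu})=\nu(uw)=\nu(u)$. Moreover,
$$\nu(u)\log\log(uw^{u^\mu})-\nu(u)\log\log(uw)\ \longrightarrow\
\nu(u)\mu\log u.$$
The limit is at distance more than $1/3$ from the integers. So $uw^{u^\mu}$ and
$uw$ eventually have different colors.

\smallskip
\emph{Case 3: Cases 1 and 2 do not occur.}
Then there are $t<n<n'$, with $t\notin F$ and $n,n'\in F$, such that
$\lambda=\lambda_{t,n}$ and $\mu=\lambda_{t,n'}$ are different. Let $\Omega(y)$
be the number of prime factors of $y$, counted with multiplicity, and color
$y\ge2$ by $\chi(\Omega(y))$, where $\chi$ is given by Proposition
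\ref{prop-all}. Put
$$(c_0,c_1,c_2,c_3)=(1,\ a_1,\ a_2,\ a_1a_2),\qquad
k_i=c_i^\lambda,\qquad l_i=c_i^\mu.$$
The ratios $r_i=c_i^{\,\mu-\lambda}$ satisfy the hypothesis of that proposition.
Apply it to the sequence $(\Omega(a_j))_{j\ge3}$, obtaining sets
$\{1,2\}<I<I'$. Setting $x_t=c_i$, $x_n=a_I$ and $x_{n'}=a_{I'}$ shows that the
four numbers $a_I^{\,k_i}a_{I'}^{\,l_i}$ belong to $m[a_n]$. Since
$$\Omega\bigl(a_I^{\,k_i}a_{I'}^{\,l_i}\bigr)
=k_i\sum_{j\in I}\Omega(a_j)+l_i\sum_{j\in I'}\Omega(a_j),$$
they do not all have the same color.
\end{proof}

\begin{remark}
Theorem \ref{thm-class} does not cover higher towers with indexes in arbitrary
order. Corollary \ref{cor-main} shows that $x_3^{x_1^{x_2}}$ is regular, but we
do not know whether $x_4^{x_1^{x_2^{x_3}}}$ is. Also, the negative results use
products over blocks, and we make no claim about the smaller pattern
$\{a_j^{\,a_i}a_k\mid i<j<k\}$ formed from single terms.
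\end{remark}

\begin{thebibliography}{99}

\bibitem{bbh}
V. Bergelson, A. Blass and N. Hindman,
\emph{Partition theorems for spaces of variable words},
Proc. London Math. Soc. \textbf{68} (1994), 449--476.

\bibitem{bl}
V. Bergelson and A. Leibman,
\emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems},
J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{bm}
V. Bergelson and J. Moreira,
\emph{Ergodic theorem involving additive and multiplicative actions of a field
and $\{x+y,xy\}$ patterns},
Ergodic Theory Dynam. Systems \textbf{37} (2017), 673--692.

\bibitem{dhll}
W. Deuber, N. Hindman, I. Leader and H. Lefmann,
\emph{Infinite partition regular matrices},
Combinatorica \textbf{15} (1995), 333--355.

\bibitem{rw}
M. Di Nasso, L. Luperi Baglini, M. Mamino, R. Mennuni and M. Ragosta,
\emph{Ramsey's witnesses}, arXiv:2503.09246.

\bibitem{dr1}
M. Di Nasso and M. Ragosta,
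\emph{Monochromatic exponential triples: an ultrafilter proof},
Proc. Amer. Math. Soc. \textbf{152} (2024), 81--87.

\bibitem{dr2}
M. Di Nasso and M. Ragosta,
\emph{Central sets and infinite monochromatic exponential patterns},
J. Lond. Math. Soc. \textbf{114} (2026), no.~2; arXiv:2211.16269.

\bibitem{fu}
H. Furstenberg,
\emph{Recurrence in Ergodic Theory and Combinatorial Number Theory},
Princeton University Press, 1981.

\bibitem{gp}
S. Goswami and S.K. Patra,
\emph{Exponential Schur and Hindman theorem in Ramsey theory},
arXiv:2411.19606.

\bibitem{hi}
N. Hindman,
\emph{Finite sums from sequences within cells of a partition of $N$},
J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{hi2}
N. Hindman,
\emph{Partitions and pairwise sums and products},
J. Combin. Theory Ser. A \textbf{37} (1984), 46--60.

\bibitem{hs}
N. Hindman and D. Strauss,
\emph{Algebra in the Stone--\v{C}ech Compactification},
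2nd edition, De Gruyter, 2012.

\bibitem{sa}
J. Sahasrabudhe,
\emph{Exponential patterns in arithmetic Ramsey theory},
Acta Arith. \textbf{182} (2018), 13--42.

\end{thebibliography}

\end{document}
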